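\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\Db}{\mathbf D^{\mathrm b}}
\newcommand{\bL}{\mathbb L}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On residual vector bundles for Grassmannians}
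\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsov and Smirnov showed that for prime $k$ the residual category of Fonarev's Lefschetz collection on $\G(k,n)$ is generated, up to a possible phantom, by completely orthogonal exceptional vector bundles, and they expected the same for all $k$. We determine exactly when this is true. There is never a phantom, and completely orthogonal generators always exist. However, if $p$ is the least prime divisor of $\gcd(k,n)>1$, they are all shifts of vector bundles if and only if $k=p$, or $n-k\le 2p$, or $(k,n)=(2p,5p)$. We also construct on every Grassmannian a full Lefschetz collection of vector bundles, of the same shape as Fonarev's, whose residual category is generated by completely orthogonal exceptional vector bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a field $\Bbbk$ of characteristic zero, and assume that $\omega_X\cong\cO(-n)$ for a line bundle $\cO(1)$. We study exceptional collections in $\Db(X)$ that are compatible with the twist by $\cO(1)$.

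\begin{definition}
A \textsf{Lefschetz collection} is an exceptional collection made of blocks $\cA_0,\cA_1(1),\dots,\cA_{n-1}(n-1)$, where each $\cA_i$ is a subcollection of $\cA_{i-1}$. The lengths of the blocks form its \textsf{support partition}. If $\fa$ is the category generated by $\cA_{n-1}$, the \textsf{residual category} is
\[
\cR=\la\fa,\fa(1),\dots,\fa(n-1)\ra^\perp.
\]
\end{definition}

Residual categories were introduced by Kuznetsov and Smirnov \cite{KS}. They showed that the twist by $\cO(1)$ followed by the left mutation through $\fa$ is an autoequivalence $\tau_\cR$ of $\cR$ \cite[Theorem~2.8]{KS}. They also predicted the structure of $\cR$ from quantum cohomology; see \cite{KS2} for a refined version.

\begin{example}
On the quadric $\G(2,4)$ one can take $\fa=\la\cO\ra$. Then $\cR$ is generated by two spinor bundles, and these are completely orthogonal.
\end{example}

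\begin{example}
Fonarev \cite{Fo} constructed a Lefschetz collection of length $\binom nk$ on $\G(k,n)$. For coprime $k$ and $n$ he proved that it is full, and in this case its residual category $\cR_{k,n}$ is zero. Fullness for $k=2$ and $k=3$ was proved in \cite{Ku} and \cite{KS}.
\end{example}

The main result of \cite{KS}, Theorem~3.13, says that for a prime $p$ the category $\cR_{p,pm}$ is generated by a possible phantom (the orthogonal to Fonarev's collection) and $m$ completely orthogonal exceptional vector bundles, which $\tau_\cR$ permutes up to shift. For arbitrary $(k,n)$ three things are predicted there: the phantom vanishes (Conjecture~3.5, due to Fonarev), $\cR_{k,n}$ has completely orthogonal exceptional generators (Conjecture~3.10), and these generators are shifts of vector bundles (the comment after Proposition~4.2).

Our subject is the third prediction. It presupposes the first two, so we begin with a short proof of them, valid for a family of Lefschetz collections indexed by convex functions (Theorem~\ref{thm:convex}). The two main results are as follows.

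First, the third prediction is false, and Theorem~\ref{thm:classification} gives the exact range in which it holds. If $p$ is the least prime divisor of $\gcd(k,n)>1$, then $\cR_{k,n}$ is generated by vector bundles if and only if
\[
k=p,\qquad\text{or}\qquad n-k\le 2p,\qquad\text{or}\qquad (k,n)=(2p,5p).
\]
The smallest counterexamples are $\G(4,12)$ and $\G(6,12)$.

Second, the failure can always be repaired by changing the collection. In Theorem~\ref{thm:bundles} we construct on every $\G(k,n)$ a full Lefschetz collection of vector bundles with Fonarev's support partition, whose residual category is generated by completely orthogonal exceptional vector bundles. Thus the whole conclusion of \cite[Theorem~3.13]{KS} holds for this collection, with no phantom and no assumption on $k$ and $n$.

Our basic tools are Kapranov's collection \cite{Ka} and Fonarev's staircase complexes \cite{Fo} (see also \cite{DS}). The new bundles are modelled on exterior products of exceptional classes on $\mathbb P^{n-1}$, which appear at the level of K-theory in the work on Dubrovin's conjecture \cite{GGI,CDG}. The idea of ordering subsets of $\bZ/n\bZ$ by a projection of the sum of the corresponding roots of unity has the same origin. Closely related bundles, which also interpolate between Kapranov's collection and its dual, were studied in \cite{KP,Fo2}. Functors of the kind used in Section~\ref{ss:functors} are standard; see for instance \cite{Hsu}.

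Section~\ref{s:weights} contains a general criterion for fullness and complete orthogonality. In Section~\ref{s:grass} we apply it to Schur functors and state the main theorems. The new bundles are constructed in Section~\ref{s:flags}, and the main theorems are proved in Sections~\ref{s:bundles} and~\ref{s:fonarev}.

\section{Weights and residual categories}\label{s:weights}

In this section we show how a function on the index set of a full exceptional collection can produce a full Lefschetz collection.

A family of objects is called exceptional if it is so in some order. The mutation functors $\bL_\cM$ and $\bR_\cM$ are the projections to $\cM^\perp$ and ${}^\perp\cM$. Intervals such as $[a,b)$ consist of integers.

\begin{lemma}\label{lem:exchange}
If two exceptional collections of equal length differ in one object and one of them is full, then so is the other.
\end{lemma}

\begin{proof}
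The orthogonal to the common part is equivalent to $\Db(\Bbbk)$. The new object has a nonzero projection to it, so the orthogonal to the new collection is zero.
\end{proof}

Let $P$ be a finite set with an action $S\mapsto S+1$ of $\bZ/n\bZ$, and let $o(S)$ be the length of the orbit of $S$. We call $S$ \textsf{long} if $o(S)=n$ and \textsf{short} otherwise. Let $\{E_S\}_{S\in P}$ be a full exceptional collection in $\Db(X)$. Fix a partial order on $P$ such that $\RHom(E_S,E_T)\ne0$ implies $S\le T$. Put $E(S,x)=E_{S-x}(x)$.

\begin{definition}
A real function $w$ on $P$ is a \textsf{weight} if, for $S\ne T$ and $z<y<z+n$, nonvanishing of $\RHom(E(S,y),E(T,z))$ implies
\begin{equation}\label{eq:weight}
w(S-y)-w(S-z)>w(T-y)-w(T-z).
\end{equation}
\end{definition}

Given a weight, choose in each orbit one element of least weight, and let $P_0$ be the set of chosen elements. An integer $x$ is a \textsf{mark} of $S$ if $S-x\in P_0$. Let $\fa$ be generated by the $E_T$ with $T\in P_0$ long. Let $\fa_S^+$ and $\fa_S^-$ be generated by those of them with $T>S$ and $T<S$, respectively.

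\begin{prop}\label{prop:weights}
$(i)$ The objects $E_S(i)$ with $S\in P_0$ and $0\le i<o(S)$ form a full Lefschetz collection.

$(ii)$ Let $S\in P_0$ be short, $m=o(S)$, and $\cM=\la\fa_S^+,\fa(1),\dots,\fa(m-1),\fa_S^-(m)\ra$. Then $\bL_\cM(E_S(m))$ is a shift of $E_S$.

$(iii)$ For short $S\in P$, the projection $F_S$ of $E(S,y)$ to $\cR$ is, up to shift, independent of the mark $y\in[0,n)$. The objects $F_S$ form a completely orthogonal full exceptional collection in $\cR$, and $\tau_\cR(F_S)$ is a shift of $F_{S+1}$.
\end{prop}

\begin{proof}
$(i)$ For real $t\ge0$ let $M_t(S)$ be the set of $x\in[0,n)$ minimizing $w(S-x)+tx$. Choose any $y(S)\in M_t(S)$ for each $S$. If $y=y(S)>z=y(T)$, then
\[
w(S-y)-w(S-z)\le t(z-y)\le w(T-y)-w(T-z).
\]
So the objects $E(S,y(S))$, ordered first by $y(S)$, form an exceptional collection. By Lemma~\ref{lem:exchange}, its fullness depends only on $t$. Since $M_{t'}(S)\subset M_t(S)$ for $t'$ close to $t$, it does not depend on $t$ either. For $t\gg0$ we get the original collection, so all these collections are full. Taking $t=0$, we see that \emph{every} choice of marks in $[0,n)$ gives a full exceptional collection. The smallest marks give $(i)$.

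$(ii)$ For each short $T\ne S$ choose a mark in $(m,n)$ if there is one. If there is none, then $m=o(T)=n/2$ and $T\in P_0$; choose the mark $m$ if $T>S$, and the mark $0$ otherwise. The marks $0$ and $m$ of $S$ now give two full exceptional collections that differ in one object. We can order them as
\[
\la\cN,E_S,\cM,\cP\ra=\Db(X)=\la\cN,\cM,E_S(m),\cP\ra,
\]
and the claim follows.

$(iii)$ Independence of the mark follows from the twists of $(ii)$. For any choice of marks, the projections of the short members form a full exceptional collection in $\cR$, in the same order. Given short $S\ne T$, choose a mark $\ge n/2$ for $S$ and a mark $<n/2$ for $T$. This gives $\RHom(F_S,F_T)=0$. Finally, if $y<n/2$ is a mark of $S$, then $\tau_\cR(F_S)\in\cR$ is isomorphic to $E(S+1,y+1)$ modulo $\la\fa,\dots,\fa(y+1)\ra$.
\end{proof}

Every object of $\cR$ is therefore a direct sum of shifts of the $F_S$. Hence $\cR$ is generated by vector bundles, or by sheaves, exactly when all $F_S$ are shifts of such.

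\section{Lefschetz collections for Grassmannians}\label{s:grass}

In this section we recall the collections of Kapranov and Fonarev and state our results. Let $\dim V=n$ and let $\cU$ be the tautological subbundle on $\G(k,n)=\G(k,V)$.

\subsection{Kapranov's collection and staircase complexes}

For a set of integers $A=\{a_1>\dots>a_k\}$ put
\[
E_A=\Sigma^{(a_1-k+1,\,a_2-k+2,\,\dots,\,a_k)}\cU^*.
\]
Thus $k$-subsets of $[0,n)$ correspond to Young diagrams in the $k\times(n-k)$ rectangle, and $E_{A+t}=E_A(t)$. The duality $F\mapsto F^*(1-k)$ takes $E_A$ to $E_{-A}$. We write $A\le B$ if $|A|=|B|$ and $a_i\le b_i$ for all $i$. We abbreviate $A\cup\{b\}$ to $A\cup b$.

\begin{thm}[\cite{Ka}]\label{thm:kapranov}
If $I$ is an interval with $|I|\le n$, the bundles $E_A$ with $A\subset I$ form an exceptional collection, and $\RHom(E_A,E_B)\ne0$ implies $A\le B$. If $|I|=n$, the collection is full.
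\end{thm}

We denote the category generated by this collection by $\cD_I$.

\begin{prop}[{\cite[Proposition~5.3]{Fo}}]
Let $C\subset(b-n,b)$ have $k-1$ elements, and let $c_1>\dots>c_{n-k}$ be the other elements of this interval. There is an exact sequence
\begin{equation}\label{eq:stair}
0\to E_{C\cup(b-n)}\to M_{n-k}\to\dots\to M_1\to E_{C\cup b}\to0,
\end{equation}
where $M_j=\Lambda^{b-c_j}V^*\otimes E_{C\cup c_j}$.
\end{prop}

From now on $P$ is the set of $k$-subsets of $\bZ/n\bZ$, which we also view as periodic subsets of $\bZ$ or as subsets of $[0,n)$. For Kapranov's collection we have $E(S,x)=E_{S\cap[x,x+n)}$. The next lemma is a variant of the computation behind \cite[Theorem~4.3]{Fo}.

\begin{lemma}\label{lem:ext}
Let $z<y<z+n$. If $\RHom(E(S,y),E(T,z))\ne0$, then
\begin{equation}\label{eq:cross}
S\cap[z,y)\ge T\cap[z,y)\qquad\text{and}\qquad S\cap[y,z+n)\le T\cap[y,z+n).
\end{equation}
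Moreover, $\RHom(E(S,y),E(S,z))=\Bbbk[-j(n-k)]$, where $j=|S\cap[z,y)|$.
\end{lemma}

\begin{proof}
Write $E(S,y)=E_A=\Sigma^\alpha\cU^*$ and $E(T,z)=E_B=\Sigma^\beta\cU^*$. Some summand $\Sigma^\gamma\cU^*$ of $E_A^*\otimes E_B$ has cohomology. By Bott's theorem there is $j\in[0,k]$ with $\gamma_{k-j}\ge-j$ and $\gamma_{k-j+1}\le k-j-n$, where a condition with index outside $[1,k]$ is omitted. Since $\Sigma^\beta\subset\Sigma^\alpha\otimes\Sigma^\gamma$, Weyl's inequalities (see \cite{Fu}) give $\beta_i\ge\alpha_{i+j}+\gamma_{k-j}$ and $\beta_{k-j+i}\le\alpha_i+\gamma_{k-j+1}$. Hence
\[
y\le a_{i+j}\le b_i<z+n\quad(i\le k-j),\qquad z\le b_{k-j+i}\le a_i-n<y\quad(i\le j),
\]
which is \eqref{eq:cross}.

For the second claim we use descending induction on $z$, starting from $z=y$. If $z\notin S$, then $E(S,z)=E(S,z+1)$. If $z\in S$, these two bundles are the ends of a complex \eqref{eq:stair}. The sets indexing its middle terms do not contain $z$, so they violate \eqref{eq:cross}.
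\end{proof}

\subsection{Convex weights and Fonarev's collection}

\begin{thm}\label{thm:convex}
For every strictly convex function $f$ on $[0,n)$, the function $w(S)=\sum_{s\in S\cap[0,n)}f(s)$ is a weight for Kapranov's collection. Hence it defines a full Lefschetz collection of Schur functors whose residual category is generated by a completely orthogonal exceptional collection.
\end{thm}

\begin{proof}
The difference $w(S-y)-w(S-z)$ is the sum over $s\in S\cap[z,z+n)$ of the function equal to $f(s+n-y)-f(s-z)$ on $[z,y)$ and to $f(s-y)-f(s-z)$ on $[y,z+n)$. This function strictly increases on the first interval and strictly decreases on the second. So for $S\ne T$ condition \eqref{eq:cross} implies \eqref{eq:weight}.
\end{proof}

The diagram of $T=\{t_0<\dots<t_{k-1}\}\subset[0,n)$ is \textsf{upper triangular} if $t_i\le in/k$ for all $i$. Fonarev's collection is obtained by taking for $P_0$ the lexicographically smallest upper triangular diagram in each orbit.

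Replacing $T$ by $T-x$ modulo $n$ changes the sum of its elements by $n|T\cap[0,x)|-kx$. So the upper triangular diagrams are exactly those that minimize this sum in their orbit. Therefore Fonarev's collection is the case $f(s)=s+2^{s-n}$ of Theorem~\ref{thm:convex}. This proves Conjectures~3.5 and~3.10 of \cite{KS}, and Proposition~\ref{prop:weights}$(ii)$ gives the short diagrams conjecture \cite[Conjecture~4.1]{KS}.

\subsection{Residual vector bundles}

These are the main results of the paper.

\begin{thm}\label{thm:classification}
Assume $\gcd(k,n)>1$ and let $p$ be its least prime divisor. The residual category $\cR_{k,n}$ of Fonarev's collection is generated by completely orthogonal exceptional vector bundles if and only if $k=p$, or $n-k\le2p$, or $(k,n)=(2p,5p)$. In all other cases one of the objects $F_S$ has two nonzero cohomology sheaves, and $\cR_{k,n}$ is not generated by sheaves.
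\end{thm}

\begin{thm}\label{thm:bundles}
For all $0<k<n$ there is a full Lefschetz collection of vector bundles on $\G(k,n)$, with the same support partition as Fonarev's, whose residual category is generated by completely orthogonal exceptional vector bundles. These are indexed by the short elements of $P$, and $\tau_\cR$ acts on them, up to shift, by $S\mapsto S+1$.
\end{thm}

\section{Vector bundles associated with flags of intervals}\label{s:flags}

In this section we construct the bundles used in the proofs of both theorems.

\subsection{Adding elements to a set}\label{ss:functors}

Let $\pi_r$ and $\pi_k$ be the projections of the flag variety $\mathrm{Fl}(r,k;V)$ to $\G(r,n)$ and $\G(k,n)$. For a set $Z$ of $k-r$ integers define
\[
\Xi_Z(F)=\pi_{k*}\bigl(\pi_r^*(F(k-r))\otimes E_Z(\cU_k/\cU_r)\bigr),
\]
where the last factor is the Schur functor of $(\cU_k/\cU_r)^*$ associated with $Z$, and all functors are derived. By the relative Bott theorem, $\Xi_Z(E_B)=0$ if $B\cap Z\ne\varnothing$, and otherwise
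\begin{equation}\label{eq:bott}
\Xi_Z(E_B)=E_{B\cup Z}\bigl[-\#\{(b,z)\in B\times Z\mid b<z\}\bigr].
\end{equation}

\begin{lemma}\label{lem:phi}
There are fully faithful exact functors $\Phi_a$ and $\Psi_b$ from the subcategories $\cD_{(a,a+n)}$ and $\cD_{(b-n,b)}$ of $\Db(\G(k-1,n))$ to $\Db(\G(k,n))$, such that $\Phi_a(E_C)=E_{C\cup a}$ and $\Psi_b(E_C)=E_{C\cup b}$.
\end{lemma}

\begin{proof}
By twisting and duality it is enough to consider $\Phi_0=\Xi_{\{0\}}$. Here $E_C(-1)=\Sigma^\lambda\cU_{k-1}^*$ for a Young diagram with $\lambda_1\le n-k$. The counit of adjunction for $\pi_k$ is the surjection $\Sigma^\lambda\cU_k^*\to\Sigma^\lambda\cU_{k-1}^*$. Its kernel is filtered by pullbacks from $\G(k-1,n)$ tensored with $(\cU_k/\cU_{k-1})^{-j}$, where $1\le j\le n-k$. Since $\pi_{k-1}$ is a $\mathbb P^{n-k}$-bundle, $\RHom$ from this kernel to any pullback vanishes. Full faithfulness follows by adjunction.
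\end{proof}

\begin{lemma}\label{lem:truncate}
Let $b-a<n$ and $C\subset[a,b)$. Then $\bL_{\cD_{[a,b)}}E_{C\cup b}$ is the truncation $\{M_j\to\dots\to M_1\to E_{C\cup b}\}$ of \eqref{eq:stair}, where $j=|[a,b)\setminus C|$. Dually, for $C\subset(a,b]$ the object $\bR_{\cD_{(a,b]}}E_{C\cup a}$ is a complex formed by $E_{C\cup a}$ and multiples of the $E_{C\cup c}$ with $c\in(a,b]\setminus C$.
\end{lemma}

\begin{proof}
The omitted terms are multiples of $E_{C\cup c}$ with $b-n\le c<a$. They lie in $\cD_{[a,b)}^\perp$ by Theorem~\ref{thm:kapranov} for $[b-n,b)$.
\end{proof}

\subsection{The construction}

Let $I$ be an interval with $N=|I|\le n$. A \textsf{flag} on $I$ is a chain of intervals $\varnothing=I_0\subset I_1\subset\dots\subset I_N=I$ with $|I_j|=j$. The elements of $I$ to the right of $I_1$ are called \textsf{right}, and the others \textsf{left}. For $k$-subsets of $I$ we write $A\preceq B$ if $|A\cap I_j|\le|B\cap I_j|$ for all $j$. Define
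\begin{align*}
\Gamma(A)&=\{B\subset I\mid B\succ A,\ B<A,\ \text{$B$ contains all left elements of $A$}\},\\
\ell(A)&=\sum|I_j\setminus A|,
\end{align*}
where the sum is over those $j$ for which $I_j\setminus I_{j-1}$ is a right element of $A$.

\begin{prop}\label{prop:K}
For each $A\subset I$ there is a morphism $E_A\to K_A$ in $\cD_I$ such that

$(i)$ its cone is an iterated extension of objects $E_B[j]$ with $B\in\Gamma(A)$ and $j\le\ell(A)$;

$(ii)$ if $B\subset I$ and $\RHom(E_B,K_A)\ne0$, then $B\preceq A$ and $B\le A$.
\end{prop}

\begin{proof}
The inequality $B\le A$ follows from $(i)$. For the rest we use induction on $N$, for all $k$ at once, starting with $K_\varnothing=\Bbbk$. Put $I=[a,b]$ and $I'=I_{N-1}$.

Suppose $I'=(a,b]$. If $a\in A$, take $K_A=\Phi_a(K_{A\setminus a})$. Then $(i)$ is clear. Property $(ii)$ follows from full faithfulness if $a\in B$, and $B\not\le A$ if $a\notin B$. If $a\notin A$, keep the object constructed for $I'$. We only need $(ii)$ for $B=C\cup a$. By Lemma~\ref{lem:truncate} we have $\RHom(E_{C\cup c},K_A)\ne0$ for some $c\in I'$, so $B\preceq C\cup c\preceq A$.

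Suppose $I'=[a,b)\ne\varnothing$. If $b\notin A$, again keep the object constructed for $I'$; sets containing $b$ are not $\le A$. If $b\in A$, take
\begin{equation}\label{eq:recursion}
K_A=\bL_{\cD_{I'}}\Psi_b(K_{A\setminus b}).
\end{equation}
By Lemma~\ref{lem:truncate}, each factor $E_C[j]$ of $K_{A\setminus b}$ gives factors $E_{C\cup c}[j+j']$ with $c\in I$ and $j'\le|I\setminus A|$. Since $C\cup c\succeq C\cup b$ and $C\cup c\le C\cup b$, we get $(i)$. Finally, $\RHom(E_B,K_A)$ vanishes if $b\notin B$. If $b\in B$, then $E_B\in{}^\perp\cD_{I'}$, so this space equals $\RHom(E_{B\setminus b},K_{A\setminus b})$.
\end{proof}

It follows that $K_A$ is the left mutation of $E_A$ through $\la E_B\mid B\in\Gamma(A)\ra$. The objects $K_A$ form a full exceptional collection in $\cD_I$, and
\begin{equation}\label{eq:Korder}
\RHom(K_B,K_A)\ne0\quad\Longrightarrow\quad B\preceq A.
\end{equation}

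\begin{prop}\label{prop:pure}
The object $K_A[-\ell(A)]$ is a vector bundle.
\end{prop}

\begin{proof}
Extending the flag does not change $K_A$, so let $I=[y,y+n)$. Write the set of left elements as $[y,z+n)$. If $z=y$, then $K_A=E_A$, so assume $z<y$. By Proposition~\ref{prop:K}$(i)$ the derived fibres of $K_A$ lie in degrees $\ge-\ell(A)$. We get the opposite bound from a second resolution.

Let $I^\circ=[z,z+n)$, and let $I^\circ_j\subset I^\circ$ be the complement of $I_{n-j}$ modulo $n$. This is a flag, and it defines the opposite order on $P$. Let $\nu$ be the number of right elements of $A$. Apply Proposition~\ref{prop:K} to the flag $-I^\circ_\bullet$ and dualize. We obtain an exceptional object $K^\circ$, which is an iterated extension of $E(A,z)$ and of objects $E(T,z)[-j]$ with $T\prec A$ and $j\le\ell^\circ$. It satisfies $\RHom(K^\circ,E(T,z))=0$ unless $T\succeq A$. Here
\[
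\ell(A)+\ell^\circ=\nu(n-k),
\]
because a right element of $A$ in $I_j\setminus I_{j-1}$ contributes $|I_j\setminus A|$ to the first term and $|(I\setminus I_j)\setminus A|$ to the second, while left elements contribute nothing.

Refine $\prec$ to a total order. Let $\cN$ be generated by the $E(T,z)$ with $T$ before $A$, and $\cP$ by the $E(S,y)$ with $S$ after $A$. Condition \eqref{eq:cross} implies $S\preceq T$. So if we replace $E(T,y)$ by $E(T,z)$ one at a time in increasing order, Kapranov's collection remains exceptional. By Lemma~\ref{lem:exchange} it remains full. Hence ${}^\perp\cN\cap\cP^\perp\simeq\Db(\Bbbk)$. This category contains the exceptional objects $K_A$ and $K^\circ$, so they differ by a shift. By Lemma~\ref{lem:ext},
\[
\RHom(K_A,K^\circ)=\RHom(E(A,y),E(A,z))=\Bbbk[-\nu(n-k)].
\]
Thus $K_A\cong K^\circ[\nu(n-k)]$, and its derived fibres lie in degrees $\le-\ell(A)$.
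\end{proof}

\section{Rotating flags and proof of Theorem~\ref{thm:bundles}}\label{s:bundles}

In this section we find a weight for one of the collections $\{K_A\}$ which is constant on all short orbits. For real $\theta$ and $S\in P$ put
\[
H_\theta(s)=-\cos\frac{2\pi(s-\theta)}n,\qquad H_\theta(S)=\sum_{s\in S\cap[0,n)}H_\theta(s).
\]
If $S$ is short, then $H_\theta(S)=0$ for all $\theta$.

Let $\Theta=\frac14+\frac12\bZ$. For $\theta\in\Theta$ the function $H_\theta$ is injective on the interval $(\theta,\theta+n)$, and its superlevel sets form a flag. Denote by $\preceq_\theta$ the resulting order, and by $E(S,\theta)$ and $K(S,\theta)$ the objects $E_A$ and $K_A$ for $A=S\cap(\theta,\theta+n)$. Then $K(S+1,\theta+1)=K(S,\theta)(1)$, and $S\prec_\theta T$ implies $H_\theta(S)<H_\theta(T)$.

\begin{lemma}\label{lem:wall}
Let $\omega\in\frac12\bZ$ and $\theta_\pm=\omega\pm\frac14$. Let $\Delta$ consist of $S$ and of all $T$ such that $H_\omega(T)=H_\omega(S)$ and $H_{\theta_-}(T)>H_{\theta_-}(S)$. Then
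\[
\la K(T,\theta_-)\mid T\in\Delta\ra=\la K(T,\theta_+)\mid T\in\Delta\ra.
\]
\end{lemma}

\begin{proof}
The bundles $E(T,\theta_\pm)$ coincide unless $\omega\in T$. In that case they are the ends of a complex \eqref{eq:stair}, whose middle terms belong to both Kapranov collections and have larger $H_\omega$. So the category $\cP=\la E(T,\theta_\pm)\mid H_\omega(T)>H_\omega(S)\ra$ does not depend on the sign. Up to shift, neither does $Y_T=\bL_\cP E(T,\theta_\pm)$ for $T\in\Delta$. We show that both sides are generated by these $Y_T$.

By continuity $H_\omega$ is weakly increasing for both orders $\preceq_{\theta_\pm}$. Hence $K(T,\theta_\pm)\in\cP^\perp$ for $T\in\Delta$. Applying $\bL_\cP$ to Proposition~\ref{prop:K}$(i)$, we see that $K(T,\theta_\pm)$ is an iterated extension of a shift of $Y_T$ and of shifts of objects $Y_{T'}$ with $T'\in\Gamma(T)$ and $H_\omega(T')=H_\omega(T)$.

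For $\theta_-$ such $T'$ lie in $\Delta$ and have larger $H_{\theta_-}$, so the claim follows by triangularity. For $\theta_+$ there are no such $T'$. Indeed, $T'\succ_{\theta_+}T$ gives a matching $t\mapsto t'$ of elements with $H_{\theta_+}(t')\ge H_{\theta_+}(t)$. Equality of the sums forces $H_\omega(t')=H_\omega(t)$ for each pair. So either $t'=t$, or they are symmetric about $\omega+n/2$ and $t'>t$. This contradicts $T'<T$.
\end{proof}

\begin{lemma}\label{lem:halfplane}
Let $\theta',\eta,\theta\in\Theta$ satisfy $\eta-\frac n2\le\theta'\le\eta\le\theta\le\eta+\frac n2$. If $S\ne T$ and $H_\eta(S)\ge H_\eta(T)$, then $\RHom(K(S,\theta),K(T,\theta'))=0$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:wall}, for $S'\in\Delta\setminus\{S\}$ the function $\eta\mapsto H_\eta(S')-H_\eta(S)$ is a positive multiple of $\sin(2\pi(\omega-\eta)/n)$. Induction on $\theta-\eta$ and on $\eta-\theta'$ therefore gives
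\begin{align*}
K(S,\theta)&\in\la K(S',\eta)\mid S'=S\text{ or }H_\eta(S')>H_\eta(S)\ra,\\
K(T,\theta')&\in\la K(T',\eta)\mid T'=T\text{ or }H_\eta(T')<H_\eta(T)\ra.
\end{align*}
It remains to apply \eqref{eq:Korder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
By Proposition~\ref{prop:pure}, suitable shifts of the objects $K(S,\frac14)$ form a full exceptional collection of vector bundles. Put $w(S)=-\sum_{s\in S\cap[0,n)}\sin(2\pi(s-\frac14)/n)$. Then
\begin{equation}\label{eq:sine}
w(S-z)-w(S-y)=2\sin\frac{\pi(y-z)}n\cdot H_\eta(S),\qquad\eta=\frac14+\frac{y+z}2.
\end{equation}
So $w$ is a weight by Lemma~\ref{lem:halfplane}. Proposition~\ref{prop:weights} gives a full Lefschetz collection of vector bundles. Its support partition is determined by the orbit lengths in $P$, hence is the same as Fonarev's.

It remains to identify $F_S$ for short $S$. Let $T\ne S$, and let $y\in[0,n)$ be a mark of $T$. Put $z=0$ if $y>0$ and $z=-1$ if $y=0$. Since $T-y$ has least weight in its orbit, \eqref{eq:sine} gives $H_\eta(T)\ge0=H_\eta(S)$. By Lemma~\ref{lem:halfplane},
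\[
\RHom\bigl(K(T,y+\tfrac14),K(S,-\tfrac14)\bigr)=0.
\]
Thus the exceptional object $K(S,-\frac14)$ lies in $\cR$ and is orthogonal to all $F_T$ with $T\ne S$. It is therefore a shift of $F_S$, and it is a shift of a vector bundle by Proposition~\ref{prop:pure}.
\end{proof}

\section{Fonarev's residual objects and proof of Theorem~\ref{thm:classification}}\label{s:fonarev}

In this section $P_0$ and $\fa$ refer to Fonarev's collection. We fix a common divisor $d>1$ of $k$ and $n$, and put
\[
r=k/d,\qquad m=n/d,\qquad l=m-r,\qquad\kappa=n/k,\qquad\kappa'=n/(n-k).
\]

\subsection{Good sets}

Let $T=\{t_0<\dots<t_{k-1}\}\subset[t_0,t_0+n)$. We call $T$ \textsf{good} if $T-t_0$ is a long element of $P_0$. So $\fa(t)$ is generated by the $E_T$ with $T$ good and $t_0=t$. An element $x\in[t_0,t_0+n)\setminus T$ is a \textsf{hole} of \textsf{depth} $t_0+n-1-x$. Let $h_0<h_1<\cdots$ be the depths of the holes, and put
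\[
\xi_i=t_i-t_0-i\kappa,\qquad\eta_j=h_j-j\kappa'.
\]
The diagram of $T-t_0$ is upper triangular if and only if all $\xi_i\le0$, or equivalently all $\eta_j\le0$. In this case the upper triangular diagrams in its orbit correspond to the rotations of the word $(\xi_{k-1},\dots,\xi_0)$ that end with a zero. They correspond equally to the rotations of $(\eta_0,\eta_1,\dots)$ that begin with a zero. For either word, $T$ is good exactly when the word is lexicographically strictly smaller than all such nontrivial rotations. In particular:

\begin{itemize}
\item[(G1)] If $\xi_i<0$ for all $i>0$, or equivalently $\eta_0=0$ and $\eta_j<0$ for all $j>0$, then $T$ is good, and so is every $T'\le T$ with the same least element.
\item[(G2)] If $T$ is good, then $\xi_{k-1}<0$ and $\eta_1<0$.
\end{itemize}

Below $A=\{s_0<\dots<s_{k-1}\}$ is an element of $P_0$ with $o(A)=m$, such that $\xi_i(A)=0$ only when $r\mid i$. Put $c=s_{k-r}=n-m$ and $Z=A\cap[0,c)$. Then:

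\begin{itemize}
\item[(G3)] If $Z\subset T<A$ and $t_0=0$, then $T$ is good.
\item[(G4)] If $T\subset[0,n)$, $T\cap[0,c)\le Z$ and $T\cap[c,n)\ge A\setminus Z$, then $T$ is not good.
\end{itemize}

Indeed, in (G3) an equality $\xi_i(T)=0$ with $i>0$ forces $r\mid i$ and $t_j=s_j$ for $j\le i$. The corresponding rotation begins with the period of the word of $A$. The first $r$ letters of the word of $T$ are termwise at most this period, and they differ from it since $T\ne A$. In (G4), if $T\ne A$, the pair $(T,A)$ satisfies \eqref{eq:cross} with $y=0$ and $z=-m$. The proof of Theorem~\ref{thm:convex} then gives $w(T)>w(T+m)$.

Up to twist and shift, the generators of $\cR_{k,n}$ attached to the orbit of $A$ are
\[
F^j=\bL_{\la\fa(-j),\dots,\fa(-1),\fa\ra}E_A,\qquad0\le j<m.
\]

\subsection{Objects with two cohomology sheaves}

Put $q=\lceil\kappa\rceil-1$. We define $A$ and integers $e,\gamma,\gamma'$ in two cases, writing $b=\max A$.

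\emph{Case I: $n\ge2k$ and $r\ge2$.} Put $e=\lceil\kappa\rceil-\lfloor\kappa\rfloor$. Let $s_i=i\kappa$ if $r\mid i$, and $s_i=\lceil i\kappa\rceil-1-e$ otherwise. Put $\gamma=b-1$ and $\gamma'=c-1$.

\emph{Case II: $n<2k$ and $l\ge3$.} Here $q=1$; put $e=0$. Let the holes of $A$ have depths $h_j=j\kappa'$ if $l\mid j$, and $h_j=\lceil(j-1)\kappa'\rceil+1$ otherwise. Put $\gamma=n-1-h_2$ and $\gamma'=n-3-\lceil(l-1)\kappa'\rceil$.

In both cases $A$ satisfies our assumptions, $b=n-q-2$, $q+1<m$, and $c-1\le\gamma'<\gamma<b$. Put
\[
\delta=(q-e)\,|A\cap(\gamma',\gamma]|-1.
\]
In Case II the interval $(\gamma',\gamma]$ has at least $2l-3$ elements and contains $l-2$ holes. Hence
\begin{equation}\label{eq:delta}
\delta=(r-1)(\lfloor\kappa\rfloor-1)-1\ \text{ in Case I},\qquad\delta\ge l-2\ \text{ in Case II}.
\end{equation}

\begin{prop}\label{prop:two}
The objects $F^0,\dots,F^q$ are shifts of vector bundles. There are nonzero vector bundles $G,G'$, an integer $s$, and a distinguished triangle
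\[
G'[s+\delta]\to F^{q+1}\to G[s].
\]
So $F^{q+1}$ is a shift of a vector bundle if $\delta=0$, and has exactly two nonzero cohomology sheaves if $\delta>0$.
\end{prop}

For $g\in\{\gamma,\gamma'\}$ consider the flag on $[-q,n-q)$ that starts at $c-1$, grows left to $-e$, then right to $g$, then left to $-q$, and then right to the end. We mark its data by the subscript $g$. Put $A'=A\setminus b$ and $a=-q-1$, so that $|[a,b]|=n$. For $B\in\{A,A'\}$ and $T\subset[-q,n-q)$ the definitions give:

\begin{itemize}
\item[(F1)] $T\in\Gamma_g(B)$ if and only if $Z\subset T<B$ and $|T\cap[-e,x]|\ge|B\cap[-e,x]|$ for all $x\le g$.
\item[(F2)] If $T\le B$ and $T\preceq_gB$, then $T$ and $B$ agree to the right of $g$. If also $\min T\ge-e$, they agree to the right of $c-1$.
\end{itemize}

\begin{lemma}\label{lem:good}
Let $T$ and $C$ be subsets of $[-q,n-q)$.

$(a)$ If $T\in\Gamma_\gamma(A)$, then $T$ is good.

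$(b)$ If $T\le A$ and $T\preceq_\gamma A$, then $T$ is not good.

$(c)$ If $C\in\Gamma_{\gamma'}(A')$ and $\min C<-e$, then $C\cup a$ is good.

$(d)$ If $C\le A'$ and $C\preceq_{\gamma'}A'$, then $C\cup a$ is not good.
\end{lemma}

\begin{proof}
$(a)$ If $t_0=0$, use (G3). Otherwise we check (G1). In Case I, suppose first that $t_0=-e=-1$. Then $t_i+1\le s_i+1<i\kappa$ for $r\nmid i$. For $i>0$ divisible by $r$, the inclusion $Z\subset T$ gives $t_i+1\le s_{i-1}+1<i\kappa$. Suppose next that $t_0<-e$. Then (F1) gives $t_i\le s_{i-1}$, so $t_i-t_0\le(i-1)\kappa+q<i\kappa$. In Case II, (F1) gives $T\le(A\setminus(\gamma+1))\cup(-1)$. The holes of the latter set have depths $0,\ \lceil\kappa'\rceil-1,\ h_2-1,\ h_3-1,\dots$, so (G1) applies.

$(b)$ We use (F2). If $t_0\ge-e$, then $t_{k-r}=c$ and $\xi_{k-r}=-t_0$. So a good $T$ would have $t_0=0$, contrary to (G4). Let $t_0<-e$. In Case I we have $t_{k-1}=b$, so $\xi_{k-1}\ge0$. In Case II there is only one hole to the right of $\gamma$, so $\eta_1\ge0$. Now apply (G2).

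$(c)$ Put $T=C\cup a$; we check (G1). In Case I we have $t_1-a\le q<\kappa$. For $2\le i\le k-r+1$ we have $t_i\le s_{i-2}$, so $t_i-a\le(i-2)\kappa+\lceil\kappa\rceil<i\kappa$. For larger $i$ we have $t_i\le s_{i-1}$, so $t_i-a\le\lceil(i-1)\kappa\rceil-1+\lfloor\kappa\rfloor<i\kappa$. In Case II, (F1) gives $T\le(A'\setminus(\gamma'+1))\cup\{-2,-1\}$. The holes of the latter set have depths
\[
0,\ \lceil\kappa'\rceil-1,\ \dots,\ \lceil(l-1)\kappa'\rceil-1,\ h_l-2,\ h_{l+1}-2,\ \dots.
\]

$(d)$ Suppose $T=C\cup a$ is good. By (F2) it agrees with $A'$ to the right of $\gamma'$.

In Case I, $\xi_{k-r+1}(T)=\lceil\kappa\rceil-\kappa$, so $\kappa$ is an integer. Then $\xi_{i+1}(T)\le\xi_i(A)$, with equality for $i\ge k-r$. So the $\xi$-word of $T$ begins with $r-2$ letters $-1$, then a zero, then $r-1$ letters $\le-1$. The rotation ending at this zero is smaller, a contradiction.

In Case II, $\eta_{l-1}(T)\ge\lceil(l-1)\kappa'\rceil-(l-1)\kappa'$. So $\kappa'$ is an integer and $\eta_{l-1}(T)=0$. Comparing $T$ with $A'\cup a$, we see that its $\eta$-word begins with a zero, then $l-2$ letters $-1$, a zero, and $l-1$ letters $\le-1$. The rotation beginning at the second zero is smaller.
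\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Good sets with $-q\le t_0\le0$ lie in $[-q,n-q)$. So Lemma~\ref{lem:good}$(a),(b)$ and Proposition~\ref{prop:K} show that $F^q=K_A$ for the flag with $g=\gamma$. The same holds for $F^j$ with $j<q$ if we restrict the flag to $[-j,n-q)$. Proposition~\ref{prop:pure} gives the first claim.

Let $Y$ and $Y'$ be the objects $K_{A'}$ on $\G(k-1,n)$ for $g=\gamma$ and $g=\gamma'$. By \eqref{eq:recursion} we have $F^q=\bL_{\cD_{(a,b)}}\Psi_bY$. Put
\[
K=\bL_{\cD_{[a,b)}}\Psi_bY,\qquad K'=\Phi_aY'.
\]
Both objects are of the form considered in Proposition~\ref{prop:pure}. Thus $K$ is a vector bundle shifted by $s=\ell_\gamma(A')+n-k$, and $K'$ is a vector bundle shifted by $\ell_{\gamma'}(A')=\ell_\gamma(A')+\delta+1$.

Let $\cE=\la E_{C\cup a}\mid C\subset(a,b)\ra$. Then $\cD_{[a,b)}=\la\cE,\cD_{(a,b)}\ra$, so there is a triangle
\[
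N\to F^q\to K,\qquad N\in\cE,\quad K\in\cE^\perp.
\]
Since $\fa(a)\subset\cE$, it gives a triangle $\bL_{\fa(a)}N\to F^{q+1}\to K$. It remains to prove that
\begin{equation}\label{eq:N}
\bL_{\fa(a)}N\cong W\otimes K'[n-k-1],\qquad W=\Lambda^{n-1}V^*.
\end{equation}

The object $N$ is the value on $Y$ of an exact functor, which by Lemma~\ref{lem:truncate} takes $E_C$ to $W\otimes E_{C\cup a}[n-k-1]$. Let $\cG=\la E_{C\cup a}\mid C\in\Gamma_{\gamma'}(A')\ra$. By (F1) we have $\Gamma_\gamma(A')\subset\Gamma_{\gamma'}(A')$. Therefore
\[
\bL_\cG N\cong W\otimes\bL_\cG E_{A'\cup a}[n-k-1]\cong W\otimes K'[n-k-1].
\]
Write $\cG=\la\cG_1,\cG_2\ra$, according to whether $\min C<-e$ or $\min C\ge-e$. In the second case $Z\subset C<A'$ implies that $|C\cap[-e,x]|>|A\cap[-e,x]|$ for some $x\in[c-1,b)$. Thus $C\cup a\not\preceq A$ for the flag that agrees with the $\gamma$-flag up to $(a,b]$ and ends with $[a,b]$. By Proposition~\ref{prop:K}$(ii)$,
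\[
\RHom(E_{C\cup a},N)=\RHom(E_{C\cup a},F^q)=0.
\]
Hence $\bL_\cG N=\bL_{\cG_1}N$. Finally, $\cG_1\subset\fa(a)$ by Lemma~\ref{lem:good}$(c)$, and $K'\in\fa(a)^\perp$ by Lemma~\ref{lem:good}$(d)$. This proves \eqref{eq:N}.
\end{proof}

\begin{example}
On $\G(4,12)$ with $d=2$ we get $A=\{0,2,6,8\}$, that is, the diagram $(5,4,1,0)$. The object $F^3$ has cohomology in degrees $-13$ and $-12$. On $\G(4,4t)$ the distance between the two degrees is $t-2$, so it is unbounded.
\end{example}

\subsection{The remaining cases}

\begin{prop}\label{prop:25}
If $(r,m)=(2,5)$, then all $F_S$ with $o(S)=m$ are shifts of vector bundles.
\end{prop}

\begin{proof}
There are two orbits, with periods $\{0,1\}$ and $\{0,2\}$. The first is that of Case I with $\delta=0$, so only $F^4$ remains. The second is given by the formulas of Case I with $e=0$. The proofs of Lemma~\ref{lem:good}$(a),(b)$ apply to it unchanged, so only $F^3$ and $F^4$ remain.

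By Proposition~\ref{prop:weights}$(ii)$, up to twist and shift we have $F^4\cong\bR_{\fa_A^+}E_A$ and $F^3\cong\bR_{\la\fa_A^+,\fa(1)\ra}E_A$. For the period $\{0,2\}$ the diagram of $A$ is the largest upper triangular one, so $\fa_A^+=0$, which settles $F^4$. Consider the complex $\bR_{\cD_{(0,n)}}E_A$ of Lemma~\ref{lem:truncate}. It lies in ${}^\perp\fa(1)$. So do all its terms except the first two, since their sets contain neither $0$ nor $1$. The set $B=(A\setminus0)\cup1$ is good by (G1). Hence $\bR_{\fa(1)}E_A=\bR_{E_B}E_A$.

For the period $\{0,1\}$ the set $B=(A\setminus1)\cup2$ is good. Every good $T>A$ with $t_0=0$ has $t_1=2$, since otherwise moving the last two letters of its $\xi$-word to the front would not increase the word. The same argument, applied to $A\setminus0$ and transported by $\Phi_0$, gives $\bR_{\fa_A^+}E_A=\bR_{E_B}E_A$.

In both cases the mutation is the complex $E_A\to V\otimes E_B$. The map is nonzero and $\mathrm{GL}(V)$-equivariant, and $E_A$ is an irreducible homogeneous bundle. So the map is injective on fibres.
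\end{proof}

\begin{prop}\label{prop:holes}
If $l\le2$, then all $F_S$ with $o(S)=m$ are shifts of vector bundles.
\end{prop}

\begin{proof}
Let $A\in P_0$ have $o(A)=m$. Modulo $m$, the depths of its holes are $\{0\}$ or $\{0,u\}$ with $0<u<m/2$; call this set $Q_0$. In particular, (G3) and (G4) apply to $A$. We move these holes using staircase complexes on $\G(n-r,V^*)=\G(r,V)$, whose Kapranov bundles we denote by $E'$.

\emph{Step 1: the bundles $D_Q$.} Let $Q$ be a set of $l$ nonnegative integers disjoint from $[m,n)$. Put $i=i(Q)=\min(Q\cup m)$ and assume $Q\subset[i,i+n)$. Define
\[
D_Q=\Xi_Z\bigl((E'_{Q\cup[m,n)})^*\bigr)[r(k-r)].
\]
Let $T_Q\subset[-i,n-i)$ be the complement of $([0,c)\setminus Z)\cup(n-1-Q)$. The argument of $\Xi_Z$ is $\Sigma^{\lambda^T}\cU_r^\perp(-i)$, where $\lambda$ is the diagram of $(T_Q\setminus Z)+i$. Its Schur complex resolution and \eqref{eq:bott} show that $D_Q$ is an iterated extension of one shift of $E_{T_Q}$ and of shifts of bundles $E_T$ with $Z\subset T<T_Q$ and $\min T\ge-i$.

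Moreover, $D_Q$ is a vector bundle, by the argument of \cite[Proposition~3.1]{Fo2}. Indeed, filter $\cU_r^\perp$ by $\cU_k^\perp$ and $(\cU_k/\cU_r)^*$. This reduces the claim to \eqref{eq:bott} for $B=[-i,r-i)$ and for sets of nonnegative integers in place of $Z$. All nonzero contributions then lie in degree $r(k-r)$.

\emph{Step 2: $F^0$ is a shift of $D_{Q_0}$.} By Step 1 and (G3) it suffices to show that $D_{Q_0}\in\fa^\perp$. We have $\Sigma^{\lambda^T}\cU_r^\perp\cong\Sigma^{\mu^T}(V/\cU_r)(-r)$, where $\mu$ is the complement of $\lambda$ in the $r\times(n-r)$ rectangle. The Schur complex resolves this bundle by multiples of $E_B$ with $(A\setminus Z)-n\le B\subset[-m,0)$. The bundles $E_{B\cup Z}$ lie in $\fa^\perp$ by Lemma~\ref{lem:ext} and (G4).

Thus $F^j$ is a shift of $\bL^jD_{Q_0}$, where $\bL^j=\bL_{\la\fa(-j),\dots,\fa(-1)\ra}$.

\emph{Step 3: regular sets.} Call $Q$ \textsf{regular} if $0<\min Q\le n$ and, when $l=2$, its larger element $\beta$ satisfies one of the following:
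\[
\beta<m\ \text{ and }\ \beta-i<m/2,\qquad\text{or}\qquad i>m/2\ \text{ and }\ n\le\beta\le i+n-m/2.
\]
We claim that for regular $Q$ and $j<m$, the functor $\bL^j$ kills $D_Q$ if $i\le j$ and fixes it if $i>j$.

Let $T$ be one of the sets from Step 1, including $T_Q$. It is upper triangular with $t_0=-i$. If $i<m$, the above inequalities show that all letters of its $\eta$-word after the first are negative, except that for $l=2$ the last may be zero. So $T$ is good and $D_Q\in\fa(-i)$. Let $i=m$. If $l=2$ and the last letter is zero, then $T$ is again good. Otherwise $|T\cap[-m,t)|>(t+m)/\kappa$ for all $t\in(-m,0)$. A good set with least element $t$ has at most $(t+m)/\kappa$ elements in $[n-m,n+t)$. So $E_T\in\fa(t)^\perp$ by Lemma~\ref{lem:ext}, and the claim follows.

\emph{Step 4: degrees.} Take the staircase complex starting at $E'_{Q_0\cup[m,n)}$, dualize it, and apply $\Xi_Z$. By Step 1 we obtain a left resolution of $D_{Q_0}$ by vector bundles. For $l=1$ its terms are multiples of $D_1,\dots,D_{m-1},D_n$. By Step 3, $\bL^jD_{Q_0}$ is a shifted syzygy of this resolution, hence a shift of a vector bundle.

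Let $l=2$. Put $\bar\beta=\min(\beta,m)$ and $\nu=\lceil m/2\rceil-1$. The resolution presents $D_{0,u}$ as an iterated extension of the objects
\[
D_{\alpha,u}[\alpha-1]\quad(0<\alpha<u),\qquad D_{u,\beta}[\bar\beta-2]\quad(u<\beta<m\ \text{ or }\ \beta=n).
\]
These pairs are regular, except for $\{u,\beta\}$ with $\beta>u+\nu$. For such $\beta$ put $v=\bar\beta-\nu>u$. On $\mathbb P^{n-1}$ the bundle $\cO(u)$ has a linear right resolution by multiples of $\cO(v),\dots,\cO(v+n-1)$. Apply $\Xi_{[m,n)\cup\beta}$ to it, dualize, and apply $\Xi_Z$. By \eqref{eq:bott}, $D_{u,\beta}$ is an iterated extension of the objects
\[
D_{x,\beta}\bigl[\,|J\cap[v,x)|\,\bigr],\qquad x\in J=[v,v+n)\setminus([m,n)\cup\beta).
\]
All these pairs $\{x,\beta\}$ are regular, with $i>u$. So for $j<u$ the object $\bL^jD_{0,u}$ is again a shifted syzygy.

Let $u\le j<m$. The factors $D_{x,\beta}$ that survive $\bL^j$ have $x>j$ and $\beta>j$. Their total shift is at least $\bar\beta-2+(j+1-v)=j+\nu-1$. On the other hand, the fibre of $D_{0,u}\to\bL^jD_{0,u}$ is an iterated extension of three kinds of objects: the regular factors of the first resolution, the objects $D_{u,\beta}[\beta-2]$ with $u+\nu<\beta\le j$, and the objects $D_{x,\beta}[x+\nu-2]$ with $x\le j<\beta$. All these shifts are at most $j+\nu-2$. So the derived fibres of $\bL^jD_{0,u}$ are concentrated in degree $-(j+\nu-1)$.
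\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
If $k=p$, the objects $F_S$ are shifts of vector bundles by \cite[Theorem~3.13]{KS}. If $n-k\le2p$, then $l\le2$ for every common divisor $d>1$, and Proposition~\ref{prop:holes} applies to all short orbits. If $(k,n)=(2p,5p)$, then $p$ is the only such divisor, and Proposition~\ref{prop:25} applies.

In all other cases take $d=p$. Then $r\ge2$, $l\ge3$ and $(r,l)\ne(2,3)$. So we are in Case I or Case II, and $\delta>0$ by \eqref{eq:delta}. By Proposition~\ref{prop:two} one of the objects $F_S$ has two nonzero cohomology sheaves. By the remark at the end of Section~\ref{s:weights}, the category $\cR_{k,n}$ is not generated by sheaves.
\end{proof}

\begin{thebibliography}{CDG}

\bibitem[CDG]{CDG} G.~Cotti, B.~Dubrovin, D.~Guzzetti, \emph{Helix structures in quantum cohomology of Fano varieties}, Lecture Notes in Math. 2356, Springer, 2024.

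\bibitem[DS]{DS} W.~Donovan, E.~Segal, \emph{Window shifts, flop equivalences and Grassmannian twists}, Compos. Math. 150 (2014); arXiv:1206.0219.

\bibitem[Fo]{Fo} A.~Fonarev, \emph{On minimal Lefschetz decompositions for Grassmannians}, Izv. Math. 77 (2013); arXiv:1108.2292.

\bibitem[Fo2]{Fo2} A.~Fonarev, \emph{On a conjecture of Kuznetsov and Polishchuk}, arXiv:1505.03031.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. 37 (2000).

\bibitem[GGI]{GGI} S.~Galkin, V.~Golyshev, H.~Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. 165 (2016).

\bibitem[Hsu]{Hsu} Y.-H.~Hsu, \emph{Exceptional collections, t-structures, and categorical action of shifted $q=0$ affine algebra, $\mathfrak{sl}_2$ case}, arXiv:2103.17093.

\bibitem[Ka]{Ka} M.~Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988).

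\bibitem[Ku]{Ku} A.~Kuznetsov, \emph{Exceptional collections for Grassmannians of isotropic lines}, Proc. Lond. Math. Soc. 97 (2008); arXiv:math/0512013.

\bibitem[KP]{KP} A.~Kuznetsov, A.~Polishchuk, \emph{Exceptional collections on isotropic Grassmannians}, J. Eur. Math. Soc. 18 (2016); arXiv:1110.5607.

\bibitem[KS]{KS} A.~Kuznetsov, M.~Smirnov, \emph{On residual categories for Grassmannians}, Proc. Lond. Math. Soc. 120 (2020); arXiv:1802.08097.

\bibitem[KS2]{KS2} A.~Kuznetsov, M.~Smirnov, \emph{Residual categories for (co)adjoint Grassmannians in classical types}, Compos. Math. 157 (2021); arXiv:2001.04148.

\end{thebibliography}

\end{document}
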